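# Implicit Functions over Locally Bounded Fields and Valued Fields of Arbitrary Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an implicit function theorem for $C^k$-maps over locally bounded topological fields, with parameters in an arbitrary topological vector space and without loss of derivatives. No real-valued absolute value is needed. For fields with a Krull valuation of any rank, our hypotheses are also necessary. In finite dimensions, the theorem for $k\ge2$ is equivalent to stepwise completeness of a valuation defining the topology, while the theorem for $k=1$ can require more.

## Introduction

The differential calculus of Bertram, Glöckner and Neeb [1] works over every non-discrete topological field $\mathbb K$. Its implicit function theorems, however, assume a real-valued absolute value on $\mathbb K$. We remove this assumption and study what must take its place.

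Let $k\in\mathbb N\cup\{\infty\}$. We say that a topological $\mathbb K$-vector space $F$ has property $\mathrm{IFT}_k$ if the following holds. Let $Z$ be any topological $\mathbb K$-vector space, $\Omega\subseteq Z\times F$ be open, and $f\colon\Omega\to F$ be $C^k$. Write $f_q:=f(q,\bullet)$. If $(p,x)\in\Omega$ and $f_p'(x)\in\mathrm{GL}(F)$, then
$$\theta(q,y):=(q,f(q,y))$$
restricts to a $C^k$-diffeomorphism between open neighbourhoods of $(p,x)$ and $\theta(p,x)$. In particular, the equation $f(q,y)=f(p,x)$ has a locally unique solution $y=\beta(q)$, and $\beta$ is $C^k$.

Completeness will be replaced by two conditions on nests of balls, called *1-completeness* and *2-completeness* (Definition 1.5). The first concerns radii which decrease at least linearly. The second, weaker one concerns radii which decrease at least quadratically. Our positive results (Theorem 4.2 and Corollary 4.3) are as follows, with $Z$ arbitrary throughout.

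| $\mathbb K$ | $F$ | $f$ | $\theta^{-1}$ and $\beta$ |
|---|---|---|---|
| locally bounded | 2-complete, $L(F)$ a continuous inverse algebra | $C^k$, $k\ge2$ | $C^k$ |
| locally bounded | 1-complete | $C^k$, $k\ge2$ | $C^k$ |
| locally bounded | 1-complete | $C^1$, strictly in $y$ | $C^1$ |
| 2-complete | $\mathbb K^n$ | $C^k$, $k\ge2$ | $C^k$ |
| 1-complete | $\mathbb K^n$ | $C^k$, $k\ge1$ | $C^k$ |

Banach spaces over fields with an absolute value are 1-complete. So are the Hahn series fields of arbitrary rank. So are the fraction fields of $\mathbb Q[[X,Y]]$ and $\mathbb Z_p[[X]]$ in their adic topologies.

Now let the topology of $\mathbb K$ come from a Krull valuation, as it does for every non-archimedean ordered field. Then the table is optimal in the following sense (Theorems 6.1 and 6.2).

- For $2\le k\le\infty$, a locally bounded, locally convex space $F$ has $\mathrm{IFT}_k$ **if and only if** it satisfies the hypothesis of the first row.
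- For $2\le k\le\infty$, the space $\mathbb K^n$ has $\mathrm{IFT}_k$ **if and only if** some stepwise complete valuation defines the topology.
- The space $\mathbb K^n$ has $\mathrm{IFT}_1$ **if and only if** the topology is defined by a complete valuation of rank one or by a spherically complete valuation.

In rank one, the last two conditions both amount to completeness. In infinite rank they differ: there is a field over which the inverse function theorem holds for $C^2$-maps but fails for a $C^1$-function of one variable.

One would like the same criterion to hold over all topological fields. This is false. We construct an incomplete subfield of $\mathbb C$ with $\mathrm{IFT}_1$, and a field with $\mathrm{IFT}_1$ which is not locally bounded. We have no classification outside the class of Krull valued fields.

Our starting point is Glöckner's theorem [3], which was inspired by Hiltunen's work [7]. It treats Banach spaces $F$ over fields with an absolute value, in general with a loss of one derivative and with restrictions on $Z$. In [4], Glöckner removed both drawbacks for $k\ge2$. For $k=1$ he did so under a strict differentiability hypothesis, or in finite dimensions over complete fields. See [6, Thm. 2.3.34] for the real and complex cases, and [5] for Fréchet spaces with metric estimates. The table contains the $C^k$-statements of [3] and [4] on open domains. We do not discuss their analytic, $SC^k$- or $LC^k$-variants.

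Over more general fields, the implicit function theorem for *polynomials* is well understood; see [12, Thm. 7.4], [2, §8] and [8, §6]. For power series over spherically complete fields see [9], and for calculus in one variable over some related fields see [11] and [15]. Stepwise completeness is due to Ribenboim [14], who showed that it implies Hensel's Lemma. A corresponding fixed point theorem is [10, Thm. 16].

Our use of maximal chains of balls follows [13], [9] and [10]. The idea of obtaining a fixed point free map from a nest with empty intersection is also familiar from ultrametric fixed point theory; here we need such maps with small difference quotients of high order. The scaling argument in Lemma 4.1 is adapted from [3, §3].

Section 1 fixes the setting, and Section 2 reduces all regularity questions to the first derivative. Sections 3 and 4 prove the implicit function theorem. Sections 5 and 6 prove its converse, and Section 7 contains the two exceptional fields.

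## 1 Calculus and completeness over topological fields

Topological fields are Hausdorff and non-discrete, and topological vector spaces are Hausdorff.

**1.1** For $U$ open in $E$, put $U^{[1]}:=\{(x,w,t)\in U\times E\times\mathbb K: x+tw\in U\}$. A continuous map $f\colon U\to F$ is $C^1$ if $(f(x+tw)-f(x))/t$ extends to a continuous map $f^{[1]}$ on $U^{[1]}$. It is $C^{k+1}$ if, moreover, $f^{[1]}$ is $C^k$. We put $f^{[0]}:=f$, $f^{[i+1]}:=(f^{[i]})^{[1]}$ and $f'(x)w:=f^{[1]}(x,w,0)$.

We use the following facts from [1]. Each $f'(x)$ is continuous and linear. Continuous linear and bilinear maps are smooth, and so is inversion in $\mathbb K^\times$. The $C^k$-property is local and is preserved by composition, with
$$(g\circ f)^{[1]}(x,w,t)=g^{[1]}(f(x),f^{[1]}(x,w,t),t).$$
The definition also gives
$$f^{[1]}(x,w,t)-f^{[1]}(x,w',t)=f^{[1]}(x+tw',w-w',t),\tag{1}$$
$$f^{[1]}(x,sw,t)=s\,f^{[1]}(x,w,st).\tag{2}$$

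**1.2** A $C^l$-map $f$ is $C^{l+1}$ as soon as its difference quotient has a $C^l$-extension near every point $(x,0,0)$. Indeed, the quotient is $C^l$ where $t\neq0$. Near a point $(x_0,w_0,0)$, it is extended by $s^{-1}f^{[1]}(x,sw,t/s)$ for small $s\ne0$.

**1.3** A set $S\subseteq F$ is *bounded* if each $0$-neighbourhood of $F$ contains $TS$ for some $0$-neighbourhood $T\subseteq\mathbb K$. A field or vector space is *locally bounded* if it has a bounded $0$-neighbourhood.

Let $\mathbb K$ and $F$ be locally bounded. A *scale* is a pair of bounded $0$-neighbourhoods $R\subseteq\mathbb K$ and $B\subseteq F$ such that
$$\pm1\in R,\qquad RR=R,\qquad RB=B.$$
Scales exist: given bounded $0$-neighbourhoods $T=-T\subseteq\mathbb K$ and $B'\subseteq F$, take $R:=\{s:sT\subseteq T\}$ and $B:=RB'$. The sets $tR$ and $tB$, for $t\in\mathbb K^\times$, form bases of $0$-neighbourhoods. With each scale we fix $c\in\mathbb K^\times$ such that
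$$c^{-1}\in R\quad\text{and}\quad B+B\subseteq cB.$$

**1.4** We give the algebra $L(F)$ of continuous linear operators the topology of uniform convergence on $B$. Evaluation $L(F)\times F\to F$ is then continuous. As usual, $L(F)$ is called a *continuous inverse algebra* if $\mathrm{GL}(F)$ is open and inversion is continuous.

Since $(1-a)^{-1}-1=a(1-a)^{-1}$, this holds if and only if, for all $a$ in some $0$-neighbourhood, $1-a$ is bijective and $(1-a)^{-1}B$ lies in one fixed bounded set.

**Definition 1.5** Let $(R,B)$ be a scale, $j\in\{1,2\}$, and $\lambda\in R\setminus\{0\}$ with $1\notin\lambda R$. A *nest of order $j$ and ratio $\lambda$* is a family of pairs $(y_\alpha,\rho_\alpha)\in F\times(R\setminus\{0\})$, indexed by a non-empty totally ordered set without largest element, such that
$$\rho_{\alpha'}\in\lambda\rho_\alpha^jR\quad\text{and}\quad y_{\alpha'}+\rho_{\alpha'}B\subseteq y_\alpha+\rho_\alpha B\qquad\text{for }\alpha<\alpha'.$$
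We call $F$ *$j$-complete* if, for some scale and some $\lambda$, all such nests satisfy:

**(N1)** $\bigcap_\alpha(y_\alpha+\rho_\alpha B)\neq\emptyset$.

**(N2)** Every $x\in\bigcap_\alpha\rho_\alpha B$ lies in $\sigma B$ for some $\sigma\in\bigcap_\alpha\rho_\alpha R$.

We may always replace $\lambda$ by a non-zero element of $\lambda R$. Every 1-complete space is 2-complete. If $F=\mathbb K$ and $B=R$, then (N2) holds with $\sigma=x$.

**Examples 1.6** The following spaces are 1-complete.

(a) Let $\mathbb K$ be locally bounded and contain $\pi\ne0$ with $\pi^n\to0$. Let $F$ be complete and locally bounded. Take $B$ closed, and let $\lambda$ be a high power of $\pi$. The radii of every nest tend to $0$, which gives (N1) and (N2). This covers all Banach spaces over fields with an absolute value.

(b) Let $|\cdot|$ be a Krull valuation on $\mathbb K$. Let $F$ be spherically complete for an ultrametric norm with values in $|\mathbb K|$, and use the closed unit balls as a scale. In (N2), choose $\sigma$ with $|\sigma|=\|x\|$.

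(c) Let $(R,\mathfrak m)$ be a complete Noetherian local domain which is not a field. Its fraction field $\mathbb K$ is a topological field with basic $0$-neighbourhoods $tR$, $t\ne0$. For any set $I$, let $B:=R^I$ and $F:=\mathbb KB$, with basic $0$-neighbourhoods $tB$. The radii of a nest tend to $0$ in the $\mathfrak m$-adic topology. Since $R$ is $\mathfrak m$-adically complete and its ideals are closed, (N1) holds coordinatewise. Also $\bigcap\rho_\alpha B=0$.

For $R=\mathbb Q[[X,Y]]$, no valuation or absolute value defines the topology in (c). For such topologies, the products of two elements outside a given $0$-neighbourhood are bounded away from $0$. But every non-zero $t\in R$ is a product of two elements outside $XYR$: split off the largest power of $X$.

## 2 Differentiability of inverse maps

In this section $\mathbb K$ is an arbitrary topological field.

**Proposition 2.1** *A $C^1$-diffeomorphism $\theta\colon U\to W$ of class $C^k$ is a $C^k$-diffeomorphism. Consequently, $\mathrm{IFT}_k$ implies $\mathrm{IFT}_l$ for all $l\ge k$.*

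**Proof.** Suppose that $\gamma:=\theta^{-1}$ is $C^l$, where $1\le l<k$. Then $G:=\gamma^{[1]}$ is $C^{l-1}$, and we must show that it is $C^l$.

Let $(\omega,\eta,\tau)\in W^{[1]}$ and $(\omega',\eta',\tau'):=(\omega,\eta,\tau)+t(\omega_1,\eta_1,\tau_1)$. We work near a point with $t=0$. Put $\xi:=\gamma(\omega)$ and $\zeta:=G(\omega,\eta,\tau)$, and define $\xi',\zeta'$ likewise. The Chain Rule gives $\theta^{[1]}(\xi,\zeta,\tau)=\eta$ and $\theta^{[1]}(\xi',\zeta',\tau')=\eta'$. Hence
$$\theta^{[1]}(\xi',\zeta',\tau')-\theta^{[1]}(\xi',\zeta,\tau')=te,$$
where
$$e:=\eta_1-\theta^{[2]}\big((\xi,\zeta,\tau),(G(\omega,\omega_1,t),0,\tau_1),t\big).$$
For $t\ne0$, put $\delta:=(\zeta'-\zeta)/t$. By (1) and (2), we have $\theta^{[1]}(\xi'+\tau'\zeta,\delta,t\tau')=e$. Applying the Chain Rule to $\gamma\circ\theta=\mathrm{id}$, we obtain
$$\delta=G\big(\theta(\xi'+\tau'\zeta),e,t\tau'\big).$$
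The right-hand side is a $C^{l-1}$-function of all variables, also at $t=0$. By 1.2, $G$ is $C^l$. $\square$

When studying $f$ near $(p,x)$, we may replace it by
$$h(q,y):=f_p'(x)^{-1}\big(f(p+q,x+y)-f(p,x)\big).$$
Then $h(0,0)=0$ and $h_0'(0)=1$. We call such maps *normalized*.

**Lemma 2.2** *A product $F_1\times F_2$ has $\mathrm{IFT}_k$ if and only if both factors do.*

**Proof.** Suppose that both factors have $\mathrm{IFT}_k$, and let $h=(h^1,h^2)$ be normalized. We use Dini's elimination argument. The map $\theta_1(q,y_1,y_2):=(q,h^1(q,y_1,y_2),y_2)$ is a local $C^k$-diffeomorphism at $0$, by $\mathrm{IFT}_k$ for $F_1$ with parameter $(q,y_2)$. Both $\theta'(0)$ and $\theta_1'(0)$ are the identity on $\{0\}\times F_1\times F_2$. Thus
$$\theta\circ\theta_1^{-1}(q,z_1,y_2)=(q,z_1,g(q,z_1,y_2)),$$
where the partial differential of $g$ in $y_2$ at $0$ is the identity. Now apply $\mathrm{IFT}_k$ for $F_2$.

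For the converse, replace $h(q,y_1)$ by $(h(q,y_1),y_2)$. $\square$

The next lemma is needed only in Section 7. For scalar $h$ we write
$$D(q,y,y'):=h_q^{[1]}(y,1,y'-y),$$
so that $h_q(y')-h_q(y)=D(q,y,y')(y'-y)$.

**Lemma 2.3** *Suppose that, for every $Z$, every normalized $\mathbb K$-valued $C^1$-map $h$ near $0\in Z\times\mathbb K$, and every $0$-neighbourhood $V\subseteq\mathbb K$, the function $h_q$ has a zero in $V$ for all $q$ near $0$. Then $\mathbb K$ has $\mathrm{IFT}_1$.*

**Proof.** Choose open $0$-neighbourhoods $Q,V$ such that $D\ne0$ on $Q\times V\times V$. Then $\theta$ is injective on $Q\times V$. To see that it is open, apply the hypothesis at each point of $Q\times V$ to the normalization of $((q,z),y)\mapsto h(q,y)-z$.

So $\theta^{-1}(q,z)=(q,\psi(q,z))$ with $\psi$ continuous. For $y:=\psi(q,z)$ and $y':=\psi(q+tv,z+tu)$, we have
$$\frac{y'-y}{t}=\frac{u-h^{[1]}((q,y),(v,0),t)}{D(q+tv,y,y')}.$$
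The right-hand side is continuous also at $t=0$. $\square$

## 3 Transfinite Newton approximation

Let $F$ be $j$-complete with respect to $(R,B)$ and $\lambda$. We may assume that $c^4\lambda\in R$. Put $\mu:=c^{-2}\lambda$.

**Lemma 3.1 (Newton approximation)** *Let $h\colon B+B\to F$ be a map. Suppose that for each $y\in B$ there is a linear bijection $A_y$ of $F$ such that $A_y^{\pm1}B\subseteq cB$ and*
$$h(y+tb)-h(y)-tA_yb\in\mu t^jB\qquad\text{for all }t\in R,\ b\in B.\tag{3}$$

(a) *If $y,y'\in B$, $y'-y\in B$ and $h(y)=h(y')$, then $y=y'$.*

(b) *If $\rho_0\in R\setminus\{0\}$ and $y_0+\rho_0B\subseteq B$, then $h(y_0)+c^{-2}\rho_0B\subseteq h(y_0+\rho_0B)$.*

**Proof.** (a) Put $w:=y'-y$. Let $S$ be the set of all $\rho\in R\setminus\{0\}$ with $w\in\rho B$. It contains $1$. If $\rho\in S$, then (3) gives $A_yw\in\mu\rho^jB$, and hence $\lambda\rho^j\in S$.

Write $\rho<\rho'$ if $\rho'\in\lambda\rho^jR$. This is a strict partial order, because $1\notin\lambda R$. A maximal chain $(\rho_\alpha)$ in $S$ has no largest element, so it yields a nest with all centres $0$. By (N2), $w\in\sigma B$ for some $\sigma\in\bigcap\rho_\alpha R$. A non-zero $\sigma$ would extend the chain. Hence $w=0$.

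(b) Let $z\in h(y_0)+c^{-2}\rho_0B$. Call $(y,\rho)\in F\times(R\setminus\{0\})$ *admissible* if
$$y+\rho B\subseteq y_0+\rho_0B\quad\text{and}\quad h(y)-z\in c^{-2}\rho B.$$
The pair $(y_0,\rho_0)$ is admissible. Define a strict partial order by
$$(y,\rho)<(y',\rho')\quad\Longleftrightarrow\quad\rho'\in\lambda\rho^jR\ \text{ and }\ y'+c\rho'B\subseteq y+\rho B.$$

No admissible pair $(y,\rho)$ is maximal. Indeed, write $A_y^{-1}(z-h(y))=\rho b$ with $b\in c^{-1}B$, and put $y':=y+\rho b$ and $\rho':=\lambda\rho^j$. By (3), $h(y')-z\in c^{-2}\rho'B$. Moreover,
$$y'+c\rho'B\subseteq y+\rho c^{-1}(B+B)\subseteq y+\rho B.$$

A maximal chain $(y_\alpha,\rho_\alpha)$ of admissible pairs is therefore a nest of order $j$. By (N1), there is $y\in\bigcap(y_\alpha+\rho_\alpha B)$. Using (3) at $y_\alpha$, we get
$$h(y)-z\in\rho_\alpha(cB+B+B)\subseteq c^2\rho_\alpha B\qquad\text{for all }\alpha.$$
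Put $x:=c^2(h(y)-z)$. For $\alpha'>\alpha$, we have $x\in c^4\rho_{\alpha'}B\subseteq\rho_\alpha B$. So (N2) provides $\sigma\in\bigcap\rho_\alpha R$ with $x\in\sigma B$.

Suppose that $\sigma\neq0$. Given $\alpha$, choose $\alpha''>\alpha'>\alpha$. Then $\sigma\in\lambda\rho_\alpha^jR$ and $c\sigma\in c\rho_{\alpha''}R\subseteq\rho_{\alpha'}R$. Hence
$$y+c\sigma B\subseteq y_{\alpha'}+\rho_{\alpha'}(B+B)\subseteq y_{\alpha'}+c\rho_{\alpha'}B\subseteq y_\alpha+\rho_\alpha B.$$
Thus $(y,\sigma)$ is admissible and exceeds every member of the chain, a contradiction. So $\sigma=0$ and $h(y)=z$. $\square$

**Corollary 3.2** *If $F$ is 1-complete, then $L(F)$ is a continuous inverse algebra.*

**Proof.** If $aB\subseteq\mu B$, then Lemma 3.1 applies with $j=1$, $h=1-a$ and $A_y=1$. It shows that $1-a$ is injective and that $c^{-2}B\subseteq(1-a)B$. Now use 1.4. $\square$

## 4 The Implicit Function Theorem

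Let $\mathbb K$ and $F$ be locally bounded, with a scale $(R,B)$. For a normalized $C^1$-map $h$, put
$$H(q,y,w,t):=h^{[1]}((q,y),(0,w),t).$$

**Lemma 4.1** *If $h$ is $C^2$, then:*

(a) *$h_q'(y)\to1$ in $L(F)$ as $(q,y)\to0$.*

(b) *There is $C\in\mathbb K^\times$ such that $H(q,y,b,t)-h_q'(y)b\in CtB$ for all $b\in B$ and all $(q,y,t)$ in some $0$-neighbourhood.*

**Proof.** The map $H$ is $C^1$, and $H^{[1]}$ vanishes at the origin. Choose $0$-neighbourhoods $N=N_1\times N_2\times N_3\times N_4\subseteq Z\times F\times F\times\mathbb K$ and $T\subseteq\mathbb K$ such that $H^{[1]}$ is defined on $N\times N\times T$ and maps it into $B$. Choose $s\ne0$ with $sB\subseteq N_3$, and $e\in N_4\setminus\{0\}$. Let $b\in B$.

If $r\in T\setminus\{0\}$ and $(q,y)\in r(N_1\times N_2)$, then
$$h_q'(y)b-b=\tfrac rs\,H^{[1]}\big((0,0,sb,0),(\tfrac qr,\tfrac yr,0,0),r\big)\in\tfrac rsB.$$
Since $r$ can be arbitrarily small, (a) follows.

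If $(q,y)\in N_1\times N_2$ and $t\in seT$, then (2) gives
$$H(q,y,b,t)-H(q,y,b,0)=\tfrac t{s^2e}\,H^{[1]}\big((q,y,sb,0),(0,0,0,e),\tfrac t{se}\big)\in\tfrac t{s^2e}B.$$
This proves (b). $\square$

**Theorem 4.2 (Implicit Function Theorem)** *Let $\mathbb K$ be a locally bounded topological field, $Z$ and $F$ be topological $\mathbb K$-vector spaces, and $\Omega\subseteq Z\times F$ be open. Let $f\colon\Omega\to F$ be $C^k$, and let $(p,x)\in\Omega$ with $f_p'(x)\in\mathrm{GL}(F)$. Assume one of the following.*

(i) *$k\geq2$, $F$ is 2-complete, and $L(F)$ is a continuous inverse algebra.*

(ii) *$k\ge1$, $F$ is 1-complete, and $f$ is strictly differentiable in $y$ at $(p,x)$. This means that $f^{[1]}((q,y),(0,b),t)\to f_p'(x)b$ uniformly for $b$ in bounded sets, as $(q,y,t)\to(p,x,0)$.*

*Then $\theta(q,y)=(q,f(q,y))$ restricts to a $C^k$-diffeomorphism between open neighbourhoods of $(p,x)$ and $\theta(p,x)$.*

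**Proof.** Put $j=2$ in case (i) and $j=1$ in case (ii), and choose the scale, $\lambda$ and $\mu$ as in Section 3. Replace $f$ by its normalization $h$. In both cases $L(F)$ is a continuous inverse algebra and $h_q'(y)\to1$, by Corollary 3.2 and Lemma 4.1.

*Rescaling.* Replacing $h(q,y)$ by $s^{-1}h(q,sy)$ replaces $H(q,y,b,t)$ by $H(q,sy,b,st)$. In particular, it replaces the constant $C$ of Lemma 4.1 by $Cs$. For sufficiently small $s\ne0$, we therefore find an open $0$-neighbourhood $Q\subseteq Z$ with these properties:

- $h$ is defined on $Q\times(B+B)$.
- $h_q'(y)$ is invertible and $h_q'(y)^{\pm1}B\subseteq cB$, for $(q,y)\in Q\times B$.
- Each $h_q$ with $q\in Q$ satisfies (3), with $A_y=h_q'(y)$ in case (i) and $A_y=1$ in case (ii).

*Continuity of the inverse.* Let $V\subseteq B$ be an open $0$-neighbourhood with $V-V\subseteq B$. By Lemma 3.1(a), $\theta$ is injective on $Q\times V$.

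Let $q_0\in Q$, $\rho\in R\setminus\{0\}$ and $y_0+\rho B\subseteq V$. For $(q,z)$ near $\theta(q_0,y_0)$, we have $z-h_q(y_0)\in c^{-2}\rho B$. Hence $z\in h_q(y_0+\rho B)$, by Lemma 3.1(b). Thus $\theta$ is open on $Q\times V$. Its inverse has the form $(q,z)\mapsto(q,\psi(q,z))$, with $\psi$ continuous on the open set $W:=\theta(Q\times V)$.

*Differentiability.* Let $(\omega,\eta,t)\in W^{[1]}$, with $\omega=(q,z)$ and $\eta=(v,u)$, and put $y:=\psi(\omega)$. For $t\ne0$, let $\Psi(\omega,\eta,t)$ be the difference quotient of $\psi$. For $t=0$, put
$$\Psi(\omega,\eta,0):=h_q'(y)^{-1}\big(u-h'(q,y)(v,0)\big).$$
We have to prove continuity of $\Psi$ at a point $(\omega_0,\eta_0,0)$. Let $w_0$ be its value there. The expression
$$e:=u-h^{[1]}((q,y),(v,w_0),t)$$
is continuous near this point and vanishes at it. Given $\sigma\in R\setminus\{0\}$, all nearby $(\omega,\eta,t)$ therefore satisfy
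$$t\in R,\qquad e\in c^{-2}\sigma B,\qquad y+tw_0+t\sigma B\subseteq V.$$
If $t=0$, then $\Psi-w_0=h_q'(y)^{-1}e\in\sigma B$. If $t\neq0$, then $z+tu=h_{q+tv}(y+tw_0)+te$. Lemma 3.1(b) and injectivity give
$$\psi(\omega+t\eta)\in y+tw_0+t\sigma B,$$
so again $\Psi-w_0\in\sigma B$.

Hence $\psi$ is $C^1$. Proposition 2.1 completes the proof. $\square$

**Corollary 4.3** *Every 1-complete space has $\mathrm{IFT}_k$ for all $k\ge2$. If $\mathbb K$ is $j$-complete, then $\mathbb K^n$ has $\mathrm{IFT}_k$ for all $k\ge j$.*

**Proof.** The first assertion follows from Corollary 3.2 and Theorem 4.2(i). For the second, Lemma 2.2 allows us to assume that $n=1$. If $j=2$, use (i) and $L(\mathbb K)=\mathbb K$. If $j=1$, use (ii), whose differentiability hypothesis follows from $H(q,y,b,t)=b\,H(q,y,1,bt)$. $\square$

## 5 Locally constant maps and their fixed points

In this section and the next, the topology of $\mathbb K$ is defined by a non-trivial Krull valuation $|\cdot|$, with valuation ring $\mathbb O$ and maximal ideal $\mathfrak m$. We assume that $F$ is locally bounded and locally convex, that is, $F$ has a bounded open $\mathbb O$-submodule $B$. Nests refer to the scale $(\mathbb O,B)$.

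Local convexity is automatic if $\mathbb K$ has no non-zero topologically nilpotent element. In that case $\{c^n:n\in\mathbb N\}$ is bounded, so bounded sets generate bounded $\mathbb O$-modules.

Put $B_0:=B$ and $B_{i+1}:=B_i\times B_i\times\mathbb O$. A locally constant map $g\colon B\to F$ is smooth, and $g^{[i]}$ is defined on $B_i$. For each $\xi\in B_i$ there is a finite set $Y(\xi)\subseteq B$ such that the germ of $g^{[i]}$ at $\xi$ depends only on the germ of $g$ along $Y(\xi)$. Indeed, take $Y(y):=\{y\}$ and $Y(\xi,\eta,s):=Y(\xi)\cup Y(\xi+s\eta)$.

**Lemma 5.1** *Let $J$ be a non-zero proper ideal of $\mathbb O$, and $M\subseteq F$ be an $\mathbb O$-submodule. Let $g\colon B\to M$ be constant on the cosets of $JB$. Then, for each $\xi\in B_i$, there is $t\in\mathbb O\setminus J$ with $t^{2^i-1}g^{[i]}(\xi)\in M$.*

**Proof.** We show by induction that $g^{[i]}=P/\Delta$ on each coset $X$ of $JB_i$ in $B_i$. Here $P$ and $\Delta$ are polynomials in the scalar coordinates of $\xi$, with coefficients in $M$ and $\mathbb O$ respectively, and $|\Delta|\ge|t|^{2^i-1}$ on $X$ for some $t\in\mathbb O\setminus J$. This is clear for $i=0$.

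Let $(\xi,\eta,s)$ range over a coset $X\times X'\times(s_0+J)$. Then $\xi+s\eta$ stays in a single coset $\widetilde X$, on which $g^{[i]}=\widetilde P/\widetilde\Delta$ with bound given by $\tilde t$. For $s\neq0$,
$$g^{[i+1]}(\xi,\eta,s)=\frac{\widetilde P(\xi+s\eta)\,\Delta(\xi)-P(\xi)\,\widetilde\Delta(\xi+s\eta)}{s\,\Delta(\xi)\,\widetilde\Delta(\xi+s\eta)}.$$
If $s_0\in J$, then $\widetilde X=X$, and we take $\widetilde P=P$ and $\widetilde\Delta=\Delta$. The factor $s$ cancels, and the resulting formula holds at $s=0$ by continuity. The remaining denominator is at least $|t|^{2^{i+1}-2}$ in absolute value.

If $s_0\notin J$, then $|s|=|s_0|$. The required bound holds for the smallest of $t,\tilde t,s_0$, since $2(2^i-1)+1=2^{i+1}-1$. $\square$

For $k\in\{1,\infty\}$, let $Z_k$ be the space of locally constant maps $g\colon B\to F$ such that $g^{[i]}(B_i)$ is bounded for every integer $i\le k$. For integers $1\le m\le k$ and $\lambda\in\mathfrak m\setminus\{0\}$, put
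$$N(m,\lambda):=\{g\in Z_k: g^{[i]}(B_i)\subseteq\lambda B\text{ for }0\le i\le m\}.$$
These absorbing $\mathbb O$-submodules form a basis of $0$-neighbourhoods for a vector topology on $Z_k$.

**Lemma 5.2** *If $F$ has $\mathrm{IFT}_k$, where $k\in\{1,\infty\}$, then there are $m$ and $\lambda$ such that each $g\in N(m,\lambda)$ has a fixed point in $B$, and has at most one fixed point in $\lambda B$.*

**Proof.** The maps $\varepsilon_i\colon Z_k\times B_i\to F$, $(g,\xi)\mapsto g^{[i]}(\xi)$, are continuous for $i\le k$. For $i<k$ and $(\eta,t)\in B_i\times\mathbb O$, the difference quotient of $\varepsilon_i$ at $((g,\xi),(g_1,\eta),t)$ equals
$$\varepsilon_{i+1}(g,(\xi,\eta,t))+\varepsilon_i(g_1,\xi+t\eta).$$
By 1.2 and induction on $l$, the map $\varepsilon_i$ is $C^l$ whenever $i+l\le k$. So $h(g,y):=y-g(y)$ is a normalized $C^k$-map. Choose $m,\lambda$ such that $\theta$ is injective on $N(m,\lambda)\times\lambda B$ and has $N(m,\lambda)\times\{0\}$ in its image. $\square$

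**Lemma 5.3** *Let $(j,k)$ be $(1,1)$ or $(2,\infty)$, and let $N(m,\lambda)\subseteq Z_k$ be as above. Consider a nest of order $j$ and ratio $\lambda$.*

(a) *If (N1) fails for it, then some $g\in N(m,\lambda)$ has no fixed point and vanishes outside $\lambda B$.*

(b) *If (N2) fails for it, then some $g\in N(m,\lambda)$ has two fixed points in $\lambda B$.*

**Proof.** By the definition of a nest,
$$\text{for each }\alpha\text{ and each integer }i\le k,\text{ there is }\alpha'>\alpha\text{ with }\rho_{\alpha'}\in\lambda\rho_\alpha^{2^i-1}\mathbb O.\tag{4}$$

(a) We pass to a cofinal subfamily indexed by an infinite regular cardinal $\kappa$. By (4), we can thin it out so that $\rho_0\in\lambda\mathbb O$ and $\rho_{\alpha+1}\in\lambda\rho_\alpha^{2^m-1}\mathbb O$.

If $j=2$, we also require $\rho_{\alpha+1}\in\rho_\alpha^l\mathbb O$. We ask this for $l=\alpha$ if $\kappa$ is countable, and for all $l\in\mathbb N$ otherwise. Then $\{\rho_{\alpha+1}\rho_\alpha^{-l}:\alpha<\kappa\}$ is bounded for every $l$.

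After a translation, $y_1=0$. Put $X_\alpha:=y_\alpha+\rho_\alpha B$, so that $X_0\subseteq\lambda B$. For $y\in B$, let $\alpha(y)$ be the least index with $y\notin X_{\alpha(y)}$, and define
$$g(y):=y_{\alpha(y)+1}.$$
Since $g(y)\in X_{\alpha(y)}$, there is no fixed point. The map $g$ takes values in $\lambda B$ and vanishes outside $X_0$. It is locally constant, because $\alpha(\cdot)$ is constant on $y+\rho_{\alpha(y)}B$.

Let $i\ge1$ and $\xi\in B_i$. Let $\alpha_1<\dots<\alpha_r$ be the values of $\alpha(\cdot)$ on $Y(\xi)$. Near $Y(\xi)$, we have
$$g=y_{\alpha_1+1}+\sum_{l<r}\big(y_{\alpha_{l+1}+1}-y_{\alpha_l+1}\big)\mathbf 1_{X_{\alpha_l}}.$$
Lemma 5.1 applies to the $l$-th summand, with $J=\rho_{\alpha_l}\mathbb O$ and $M=\rho_{\alpha_l+1}B$. Hence
$$g^{[i]}(\xi)\in\sum_{l<r}\rho_{\alpha_l+1}\,\rho_{\alpha_l}^{-(2^i-1)}B.$$
This lies in $\lambda B$ if $i\le m$. For each $i\le k$, it lies in a bounded set independent of $\xi$. So $g\in N(m,\lambda)$.

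(b) Put $J:=\bigcap\rho_\alpha\mathbb O$, and choose $x\in\bigcap\rho_\alpha B$ outside $JB=\bigcup_{\sigma\in J}\sigma B$. We have $J\ne0$, since otherwise $\rho_\alpha\to0$ and $x=0$.

The map $g:=x\,\mathbf 1_{x+JB}$ fixes the points $0$ and $x$ of $\lambda B$. If $t\in\mathbb O\setminus J$, then $|t|>|\rho_\alpha|$ for some $\alpha$. So (4) gives $t^{-(2^i-1)}x\in\lambda B$ for all $i\le k$. Lemma 5.1 with $M=\mathbb Ox$ shows that $g\in N(m,\lambda)$. $\square$

## 6 Necessary and sufficient conditions over Krull valued fields

**Theorem 6.1** *Let $F$ be a locally bounded, locally convex space over a Krull valued field. The following are equivalent:*

(a) *$F$ has $\mathrm{IFT}_k$ for some $k$ with $2\le k\le\infty$.*

(b) *$F$ has $\mathrm{IFT}_k$ for all such $k$.*

(c) *$F$ is 2-complete and $L(F)$ is a continuous inverse algebra.*

*In this case $F$ is 2-complete with respect to the given scale $(\mathbb O,B)$. If $F$ has $\mathrm{IFT}_1$, it is 1-complete with respect to this scale.*

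**Proof.** Theorem 4.2 shows that (c) implies (b), and (b) implies (a). If (a) holds, then $F$ has $\mathrm{IFT}_\infty$ by Proposition 2.1. Lemmas 5.2 and 5.3 give 2-completeness. In the same way, they give 1-completeness when $\mathrm{IFT}_1$ holds.

Now apply $\mathrm{IFT}_\infty$ to the smooth map $L(F)\times F\to F$, $(a,y)\mapsto y-ay$. We obtain $0$-neighbourhoods $V\subseteq B$ and $V'$ such that, for all small $a$, the operator $1-a$ is injective on $V$ and $(1-a)V\supseteq V'$. So $1-a$ is bijective and $(1-a)^{-1}V'\subseteq B$. By 1.4, $L(F)$ is a continuous inverse algebra. $\square$

We call a valuation *stepwise complete* if the valuation ring $\mathbb O/\mathfrak p$ is complete for every non-maximal prime ideal $\mathfrak p$, including $\mathfrak p=0$ (cf. [14]). Recall that the localizations $\mathbb O_{\mathfrak p}$ with $\mathfrak p\neq0$ define the same topology as $\mathbb O$.

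**Theorem 6.2** *Let $\mathbb K$ be a Krull valued field and $n\ge1$.*

(a) *For $2\le k\le\infty$, the space $\mathbb K^n$ has $\mathrm{IFT}_k$ if and only if some stepwise complete valuation defines the topology of $\mathbb K$.*

(b) *The space $\mathbb K^n$ has $\mathrm{IFT}_1$ if and only if the topology is defined by a complete valuation of rank one or by a spherically complete valuation.*

(c) *If $k$ is finite and $\mathbb K^n$ does not have $\mathrm{IFT}_k$, then there is a $C^k$-function $f\colon\mathbb O\to\mathbb K$ with $f(0)=0$ and $f'(0)=1$ whose image is not a $0$-neighbourhood.*

**Proof.** By Lemma 2.2, we may take $n=1$ and $B=\mathbb O$. Then (N2) is automatic. By Corollary 4.3 and Theorem 6.1, $\mathrm{IFT}_k$ holds if and only if, for some $\lambda$, all nests of order $j:=\min\{k,2\}$ and ratio $\lambda$ satisfy (N1). This applies to every valuation ring $\mathbb O$ defining the topology.

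(a) Let $\mathbb O$ be stepwise complete. Consider a nest of order 2, translated into $\mathbb O$. The ideal $\mathfrak p:=\bigcap\rho_\alpha\mathbb O$ is prime: if $s,t\in\mathbb O\setminus\mathfrak p$, then $|st|>|\rho_\alpha|^2>|\rho_{\alpha'}|$ for suitable $\alpha<\alpha'$. It is not maximal, as it contains no $\rho_\alpha$. The balls of the nest form a Cauchy filter basis in $\mathbb O/\mathfrak p$. Any lift of its limit lies in all of them.

Conversely, suppose that (N1) holds for order 2 and ratio $\lambda$. Let $\mathfrak p$ be a prime ideal with $\lambda\notin\mathfrak p$. Choose a maximal chain in $\mathbb O\setminus\mathfrak p$ for the order given by $\rho'\in\lambda\rho^2\mathbb O$. It has no largest element, and by maximality the corresponding ideals $\rho\mathbb O/\mathfrak p$ form a basis of $0$-neighbourhoods in $\mathbb O/\mathfrak p$. A Cauchy filter contains one coset of each of these ideals. These cosets lift to a nest of order 2, so the filter converges. Thus $\mathbb O/\mathfrak p$ is complete.

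Let $\mathfrak p_0$ be the smallest prime ideal containing $\lambda$, and put $\mathbb O':=\mathbb O_{\mathfrak p_0}$. The non-maximal primes of $\mathbb O'$ are the primes $\mathfrak p$ just considered. The rings $\mathbb O'/\mathfrak p$ and $\mathbb O/\mathfrak p$ define the same topology on their common fraction field. Hence $\mathbb O'$ is stepwise complete.

(b) Sufficiency follows from Examples 1.6(a) and (b). Conversely, suppose that (N1) holds for order 1 and ratio $\lambda$. Put $\mathfrak p_1:=\bigcap_l\lambda^l\mathbb O$, the largest prime ideal not containing $\lambda$. If $\mathfrak p_1=0$, then the ring $\mathbb O'$ from (a) has rank one and is complete.

If $\mathfrak p_1\neq0$, we show that $\mathbb O'':=\mathbb O_{\mathfrak p_1}$ is spherically complete. It suffices to consider strictly decreasing families of balls $y_\alpha+\rho_\alpha\mathbb O''$, indexed by a limit ordinal, with $\rho_0=1$. For $\alpha<\alpha'$, we have $\rho_{\alpha'}\mathbb O''\subseteq\rho_\alpha\mathfrak p_1\subseteq\lambda\rho_\alpha\mathbb O$. Hence
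$$y_{\alpha+1}+\rho_{\alpha+1}\mathbb O''\subseteq y_{\alpha+1}+\rho_\alpha\mathbb O\subseteq y_\alpha+\rho_\alpha\mathbb O''.$$
So the pairs $(y_{\alpha+1},\rho_\alpha)$ form a nest of order 1. Its common point lies in all the given balls.

(c) Here (N1) fails for order $j$ and every ratio. Choose a well-ordered family $a_\nu\in\mathfrak m\setminus\{0\}$ such that $|a_\nu|$ decreases strictly to $0$. Lemma 5.3(a) provides $g_\nu\in N(k,a_\nu^2)$ without fixed points, vanishing outside $a_\nu^2\mathbb O$. The translates $G_\nu(y):=g_\nu(y-a_\nu)$ also lie in $N(k,a_\nu^2)$. They are supported in the disjoint open and closed balls $a_\nu+a_\nu^2\mathbb O$.

For $i\le k$, put $\Gamma_i:=\sum_\nu G_\nu^{[i]}$ on $B_i$. At each $\xi$ this is a finite sum, since only balls meeting $Y(\xi)$ contribute. Each partial sum $\sum_{\nu<\nu_0}G_\nu$ is locally constant, and its $i$-th extended difference quotient differs from $\Gamma_i$ by a map into $a_{\nu_0}^2\mathbb O$. So $\Gamma_i$ is continuous.

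On $B_{i+1}$, the map $\Gamma_{i+1}$ extends the difference quotient of $\Gamma_i$. By 1.2 and induction, $\Gamma_0$ is $C^k$. Moreover $\Gamma_0(0)=0$ and $\Gamma_0'(0)=0$.

The function $f:=\mathrm{id}-\Gamma_0$ maps each ball $a_\nu+a_\nu^2\mathbb O$ into itself and fixes all other points. If $f(y)=a_\nu$, then $y-a_\nu$ would be a fixed point of $g_\nu$. Hence $f$ omits all the points $a_\nu$. $\square$

**Example 6.3** *There is a Krull valued field which has $\mathrm{IFT}_2$ but not $\mathrm{IFT}_1$.*

Let $K_0:=\mathbb R$ with the trivial valuation. Let $K_{n+1}$ be the field of series $\sum_{r\in\mathbb Q}a_rt_{n+1}^r$ over $K_n$ having only finitely many terms below any given exponent. Value such a series lexicographically, first by its least exponent and then by the value of its leading coefficient. Each $K_n$ with $n\ge1$ is complete.

Let $\mathbb K$ be the completion of $\bigcup_nK_n$. The quotients of $\mathbb O$ by its non-zero, non-maximal primes are the valuation rings of the $K_n$ with $n\ge1$. So $\mathbb K$ is stepwise complete.

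Given $\lambda\in\mathfrak m\setminus\{0\}$, choose $n$ with $|\lambda|\in|K_n|$, and put $t:=t_{n+1}$. Then
$$y_i:=\sum_{l=1}^it^{1-1/l},\qquad\rho_i:=t^{1-1/(i+1)}$$
is a nest of order 1 and ratio $\lambda$. The residue in $K_{n+1}$ of a common point would have infinitely many exponents below $1$. So (N1) fails for every ratio, and $\mathrm{IFT}_1$ fails by Theorem 6.1.

## 7 Two fields outside the criterion

The necessity proofs used a large supply of locally constant maps. Over other fields, $C^1$-functions can be so scarce that the implicit function theorem holds for a different reason. By Proposition 2.1 and Lemma 2.2, both fields below have $\mathrm{IFT}_k$ for all $\mathbb K^n$ and all $k\ge1$.

**Proposition 7.1** *Some proper dense subfield $\mathbb K$ of $\mathbb C$ has $\mathrm{IFT}_1$.*

Such a field is not 2-complete, since a rapidly convergent sequence with limit outside $\mathbb K$ yields a nest with empty intersection.

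**Proof.** Enumerate the non-empty perfect subsets of $\mathbb C$ as $P_\nu$, and the transcendental holomorphic functions on open discs as $\varphi_\nu$, for $\nu<2^{\aleph_0}$. We construct increasing algebraically closed subfields $K_\nu$ and increasing sets $S_\nu\subseteq\mathbb C\setminus K_\nu$, all of cardinality at most $\aleph_0+|\nu|$. We start with $K_0=\overline{\mathbb Q}$ and $S_0=\emptyset$, and take unions at limit stages.

At stage $\nu$, put $L:=K_\nu(S_\nu)$. For each non-zero polynomial $P$ over $L$, the function $P(z,\varphi_\nu(z))$ has only countably many zeros. So we can choose $z$, and then $z'\in P_\nu$, such that $z,\varphi_\nu(z),z'$ are algebraically independent over $L$. Let $K_{\nu+1}$ be the algebraic closure of $K_\nu(z,z')$, and put $S_{\nu+1}:=S_\nu\cup\{\varphi_\nu(z)\}$. Algebraic independence ensures that these two sets are disjoint.

The union $\mathbb K$ is a proper, algebraically closed subfield which meets every perfect set. A holomorphic function on a disc $U$ which maps $U\cap\mathbb K$ into $\mathbb K$ is algebraic.

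We check the hypothesis of Lemma 2.3. Choose a disc $U$ of radius $r$ about $0$ with $\overline U\cap\mathbb K\subseteq V$ such that, for small $q$, we have $|h_q(0)|<r/2$ and $|D(q,\cdot,\cdot)-1|\le\frac12$ on $(\overline U\cap\mathbb K)^2$. Then $h_q$ has a Lipschitz extension $\varphi$ to $\overline U$. By the contraction principle, $\varphi$ has a zero $z\in U$.

The function $\varphi$ is complex differentiable at each point of $U\cap\mathbb K$. A measurable set disjoint from $\mathbb K$ contains no perfect set, and hence is null. So $\bar\partial\varphi=0$ almost everywhere. Being Lipschitz, $\varphi$ is holomorphic, and therefore algebraic.

The conditions $P(y,\varphi(y))=0$ for $y\in U\cap\mathbb K$ are linear equations over $\mathbb K$ for the coefficients of $P$. Thus $\varphi$ satisfies an irreducible equation $P\in\mathbb K[X,Y]$. Since $\varphi\ne0$, we have $P(X,0)\neq0$. Its root $z$ lies in $\mathbb K$. $\square$

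**Proposition 7.2** *Some topological field which is not locally bounded has $\mathrm{IFT}_1$.*

**Proof.** *The field.* Let $L:=\mathbb Q(s_\nu:\nu<\omega_1)$. For $i\in\mathbb N$, let $v_i$ be the additive monomial valuation in the variables $s_\nu-i$, trivial on $\mathbb Q$, for which the values $v_i(s_\nu-i)$ are positive and each is infinitely larger than the preceding ones. Let $A_n$ be the intersection of the valuation rings of $v_1,\dots,v_n$.

Every countable subset of $L$ is carried into $A_n$ by multiplication with $\prod_{i\le n}(s_\nu-i)$, for large $\nu$. Hence the rings $R_n:=A_n[[X,Y]]$ all have the same fraction field $\mathbb K$ as $L[[X,Y]]$. Since $1+XR_n$ consists of units of $R_n$, the sets $aR_n$, with $a\in\mathbb K^\times$ and $n\in\mathbb N$, form a basis of $0$-neighbourhoods for a field topology.

No $a\neq0$ satisfies $aR_n\subseteq R_{n+1}$. Indeed, the elements $(s_\nu-n-1)^{-1}\in A_n$ have arbitrarily negative $v_{n+1}$-values. So $\mathbb K$ is not locally bounded.

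*Power series expansions.* Put $I_n:=(X,Y)R_n$. We claim: if $n\le n'$ and $G\colon I_{n'}\to R_n$ satisfies $G(y)-G(y')\in(y-y')R_n$, then $G$ is given by a power series with coefficients in $R_n$. Here series converge $(X,Y)$-adically.

Take the nodes $e_i:=2^iX+4^iY$. Their differences $e_i-e_l$, for $i<l$, are pairwise non-associated prime elements of $R_n$. Consider the divided difference
$$G[e_0,\dots,e_r]=\sum_{i\le r}\frac{G(e_i)}{\prod_{l\ne i}(e_i-e_l)}.$$
The two terms with a pole along $e_i-e_l$ have a sum without this pole, because $G(e_i)\equiv G(e_l)$ modulo $e_i-e_l$. So all divided differences lie in $R_n$.

Newton's interpolation series therefore converges to some $\Phi\in R_n[[y]]$ with $\Phi(e_i)=G(e_i)$ for all $i$. For $y\in I_{n'}$, the element $G(y)-\Phi(y)$ is divisible by every $y-e_i$. These are non-units of the factorial ring $L[[X,Y]]$, and no prime divides three of them. Hence $G(y)=\Phi(y)$, proving the claim.

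*Existence of zeros.* Let $h$ and $V$ be as in Lemma 2.3, and put $g_q:=\mathrm{id}-h_q$. Given $n$ and a $0$-neighbourhood $V'$, continuity of $D$ and $h$ provides $n'\ge n$ and $a\ne0$ with $aR_{n'}\subseteq V'$ and the following property. For small $q$, the map $G(y):=a^{-1}g_q(ay)$ on $R_{n'}$ has its values and its difference quotients in $XR_n$. By the claim, $G$ is given on $I_{n'}$ by a power series with coefficients in $XR_n$.

Apply this first with $n=1$ and $V'=V$, obtaining $n_1$, $a_1$, a map $G_1$ and a series $\Phi_1$. Apply it again with $n=n_1$ and $V'=a_1I_{n_1}$, obtaining $a_2$, $G_2$ and $\Phi_2$. Then $b:=a_2/a_1\in I_{n_1}$ and $bG_2(y)=G_1(by)$.

The series $b\Phi_2(y)$ and $\Phi_1(by)$ agree at $y=X^l$ for all $l\ge1$, and so coincide. Consequently $\Phi_2$ represents $a_2^{-1}g_q(a_2y)$ on all of $I_{n_1}$. Its coefficients lie in $XR_{n_1}$, so it is an $(X,Y)$-adic contraction of $I_{n_1}$. If $y$ is its fixed point, then $a_2y\in V$ is a zero of $h_q$. Lemma 2.3 completes the proof. $\square$
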